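# Exact convex regression and trend filtering in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the least squares convex fit to $n$ arbitrary points in the plane exactly and deterministically, using $O(n\log^9 n)$ arithmetic operations and comparisons. The bound does not depend on the data. The same method solves $\ell_1$ trend filtering of every fixed order, and least squares fitting under bounds on $k$-th differences. For these problems the bound is independent of the responses, penalties and difference bounds, and is logarithmic in the spread of the design points.

## 1. Introduction

We are given $x_1<\dots<x_n$, responses $y_i\in\mathbb R$, and weights $w_i>0$. *Convex regression*, introduced by Hildreth [12], is the problem

$$
\min_f\ \tfrac12\sum_i w_i(f_i-y_i)^2\quad\text{subject to}\quad
\frac{f_i-f_{i-1}}{x_i-x_{i-1}}\le\frac{f_{i+1}-f_i}{x_{i+1}-x_i}\quad(1<i<n).\tag{C}
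$$

Let $\Delta$ denote the first-difference matrix of the appropriate size. Put $D_1=\Delta$ and $D_{r+1}=\Delta\,\mathrm{diag}\big(r/(x_{i+r}-x_i)\big)D_r$. For fixed $k\ge1$, we also consider

$$
\min_f\ \tfrac12\sum_i w_i(f_i-y_i)^2+\sum_{j=1}^{n-k}\psi_j\big((D_kf)_j\big).\tag{T}
$$

Each $\psi_j(t)$ is either a penalty $\lambda_j|t|$ with $\lambda_j\ge0$, or the constraint that $t$ lie in a nonempty, possibly unbounded, interval $[l_j,r_j]$. Penalties give *trend filtering* of order $k-1$ [14, 21]. Constraints give $k$-monotone regression and, for $k=2$, fitting under upper and lower curvature bounds.

### Previous results

**First differences.** Exact linear-time algorithms are known for isotonic regression (pool-adjacent-violators [2]) and total variation denoising [5, 13]. Lipschitz isotonic regression takes $O(n\log n)$ time [1]. Ramdas and Tibshirani [19] write of the denoising algorithms that, "despite our best attempts", they "cannot be directly extended to the higher order cases".

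**Second differences.** Durfee, Gao, Rao and Wild [8] gave a nearly linear-time approximation algorithm for weighted $L_\infty$ error, and an exact algorithm for unweighted $L_\infty$ convex regression. They left other error metrics open. For least squares, the usual exact methods are active-set and path algorithms [6, 10, 21], which have no comparable worst-case guarantee.

**Approximate solutions.** Interior point methods for bounded treewidth [7, 11] reach accuracy $\varepsilon$ in $\tilde O(n\log(1/\varepsilon))$ operations on well-scaled instances. Standard rounding to the exact optimum needs $\log(1/\varepsilon)$ of the order of the total input length. This gives $\tilde O(n^2)$ operations for $O(\log n)$-bit integer data, and no bound for real data.

**Bounds independent of $y$.** Extensions of Tardos's theorem [20] to quadratic programs, by Granot and Skorin-Kapov [9] and by Cui, Li and Miao [4], give bounds polynomial in $n$ and the bit length of the matrices. They make up to a linear number of calls to a global solver. Pang and Han [18] solve tridiagonal box-constrained programs in $O(n^2)$ operations, but the dual of (C) is pentadiagonal. The recent strongly polynomial algorithms for general linear programming have very large exponents; see [15].

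To my knowledge, no subquadratic exact algorithm was known for (C), or for (T) with $k\ge2$, even with evenly spaced points and unit weights.

### New results

We count the operations $+,-,\times,\div$ and comparisons on a real RAM. Let

$$W=\frac{\max_i w_i}{\min_i w_i},\qquad \Lambda=\frac{x_n-x_1}{\min_i(x_{i+1}-x_i)}.$$

**Theorem 1.** *A deterministic algorithm solves* (C) *exactly in $O(n\log^8n\,\log(nW))$ operations, for all real $x$ and $y$. In particular, ordinary least squares convex regression takes $O(n\log^9n)$ operations.*

**Theorem 2.** *For every fixed $k$, a deterministic algorithm solves* (T) *exactly in $O(n\log^8n\,\log(nW\Lambda))$ operations, for all $y$ and $\psi_j$. In particular, trend filtering of any fixed order on evenly spaced points takes $O(n\log^9n)$ operations.*

No nondegeneracy is assumed. Theorem 1 also covers convex nondecreasing regression: reflect the data about $x_1$ and double $w_1$, so that the unique convex fit is symmetric. Sign changes give the concave and nonincreasing variants.

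These are arithmetic bounds. I do not analyze bit complexity, and I have not optimized the logarithmic factors.

### Method

Tardos's scheme solves the problem approximately, decides whether one constraint is tight, and repeats. We instead decide $d$ constraints at a cost nearly linear in $d$, however small $d$ is.

A constraint is hard to decide only when its slack and its multiplier are both tiny. We show that a constant number of consecutive such constraints determine the optimum nearby, whatever happens elsewhere (§3). These places therefore cut the problem into independent windows (§4). A doubling search finds the windows at a cost nearly linear in their size (§5), and we solve approximately only there (§6). For (C), a Lipschitz measure of the multipliers and a dynamic convex hull remove all dependence on $x$.

**Conventions.** Scale so that $\min w_i=1$ and, in (T), the smallest gap is $1$. Put $\kappa=2nW$ for (C) and $\kappa=2nW\Lambda$ for (T). We write $A\lesssim B$ for $A\le\kappa^{O(1)}B$. All implicit constants are computable and depend only on $k$.

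## 2. The reduced program

The algorithm makes permanent, correct *decisions* about constraints. It either deletes a constraint that is slack at the optimum, or imposes as an equality one that is tight. By strict convexity, neither changes the optimum. We write $G$ for the Hessian in the remaining, *live*, variables.

### Problem (C)

Initially all indices are live and all interior indices are *undecided*. The variables are the values at live indices, and the other values of $f$ are interpolated linearly. An undecided index $j$ with live neighbors $j^-,j^+$ carries the constraint

$$s_j(v)=\alpha v_{j^-}+(1-\alpha)v_{j^+}-v_j\ge0,\qquad\text{where }x_j=\alpha x_{j^-}+(1-\alpha)x_{j^+}.$$

If the constraint is decided to be tight, we substitute for $v_j$, and $j$ ceases to be live. The matrix $G$ is a weighted Gram matrix of hat functions. It is tridiagonal, has nonnegative entries, and satisfies $I\preceq G\preceq nW I$.

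We call a live variable *kept* if it is undecided or is a live neighbor of an undecided index.

### Problem (T)

Let $M=D_k\,\mathrm{diag}(w)^{-1}D_k^\top$. This matrix has bandwidth $k$. Its eigenvalues lie between $\kappa^{-O(1)}$ and $\kappa^{O(1)}$, because $\|\Delta^\top u\|_2\ge\|u\|_2/n$. By duality, the solution of (T) is $y-\mathrm{diag}(w)^{-1}D_k^\top\xi$, where $\xi$ minimizes

$$\tfrac12\xi^\top M\xi-\xi^\top D_ky+\sum_j\psi_j^*(\xi_j).$$

For a penalty, $\psi_j^*$ is the constraint $-\lambda_j\le\xi_j\le\lambda_j$. For an interval, write $\xi_j=\xi_j^+-\xi_j^-$ with $\xi_j^\pm\ge0$, and replace $\psi_j^*$ by

$$r_j\xi_j^+-l_j\xi_j^-+c\,\xi_j^+\xi_j^-,\qquad c=\kappa^{-O(1)}\le\lambda_{\min}(M)/2 .$$

This expression is at least $\psi_j^*(\xi_j)$, with equality when $\xi_j^+\xi_j^-=0$. So the optimal $\xi$ is unchanged. Since $2\xi_j^+\xi_j^-=(\xi_j^+)^2+(\xi_j^-)^2-\xi_j^2$, the new Hessian is at least $cI$. Variables with an infinite cost coefficient, or with $\lambda_j=0$, are fixed at zero from the start.

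We now have a program with bound constraints only. When a bound is decided to be tight, we fix its variable and delete that variable's constraints. When $\xi_j^+\ge0$ or $\xi_j^-\ge0$ is decided to be slack, we also fix the partner at zero. Thus an index with two live variables still has both constraints.

An index is *undecided* if it still has a constraint. A live variable is *kept* if its index lies in a block $[j,j+k-1]$ with $j$ undecided.

### Common form

In both problems, variables that are not kept are unconstrained. We eliminate them by partial minimization and number the kept variables in order as *positions* $1,\dots,N$, where $N\le2n$. The result is the *reduced program*

$$\min F(v)\quad\text{subject to}\quad s_j(v)\ge0 .$$

Let $v^*$ be its optimum, $g=\nabla F$, $H=\nabla^2F$, and $a_j=\nabla s_j$. Each constraint *sits at* a position and involves at most that position and its two neighbors. We use three facts.

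1. $H$ is a Schur complement of $G$, so its eigenvalues lie between $\kappa^{-O(1)}$ and $\kappa^{O(1)}$. Every $u\in\mathbb R^N$ has an extension $\bar u$ to the live variables such that $G\bar u$ equals $Hu$ on kept variables and vanishes on the others.

2. $H$ has constant bandwidth $b$. For (C), take $b=1$. For (T), take $b=4k$. Indeed, a path in the graph of $G$ through eliminated variables cannot cross a whole block. So every kept index between two coupled indices is within $k-1$ of one of them.

3. The kept set only shrinks. A decision removes $O(1)$ nearby positions and changes $O(1)$ coefficients, at a cost of $O(1)$ operations. Once $v^*$ is known, back substitution recovers the full solution in $O(n)$ operations.

Distances between positions are always measured in the current numbering.

## 3. Local estimates

**Lemma 3.** *There is a constant $R$ with the following property. If $|(Hu)_i|\le\eta$ and $|\langle a_j,u\rangle|\le\eta$ for all positions $i$ and constraints $j$ within distance $R$ of $p$, then $|u_p|\lesssim\eta$.*

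The bound holds however many variables have been eliminated between the positions.

**Proof for (C).** Take $R=3$. At an undecided $j$ within this distance of $p$, the value $\bar u_j$ is within $\eta$ of a convex combination of its two neighbors. Suppose, by symmetry, that $\bar u_j\ge0$. The larger neighbor is at least $\bar u_j-\eta$. So either that neighbor is nonnegative, or it and $\bar u_j$ both have absolute value at most $\eta$. In both cases, the two values on one of the edges at $j$ have product at least $-\eta^2$.

If $p\ge3$, one of the positions $p-3,p-2,p-1$ is undecided, and we choose such an edge there. Otherwise we use the left end of the live list. Do the same on the right. Let $I\ni p$ be the live indices between the two choices. Expanding $\sum_{i\in I}\bar u_i(G\bar u)_i$ and using $G\ge0$ entrywise gives

$$\|\bar u_I\|_2^2\le\bar u_I^\top G_{II}\bar u_I\le\sqrt n\,\eta\|\bar u_I\|_2+2nW\eta^2 .$$

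Hence $\|\bar u_I\|_2\lesssim\eta$. ∎

**Proof for (T).** We use a quantitative version of the classical count of zeros of splines by Rolle's theorem.

Form a sequence $\xi$ from $\bar u$, taking $\xi_j=\bar u_j^+-\bar u_j^-$ at split indices and counting fixed variables as zero. Extend $\xi$ by zero to $\mathbb Z$. Call an index *pinned* if it has no live variable. Let $j_0$ be the index of $p$. If $j_0$ has two live variables, then $|u_p|\le\eta$ by hypothesis. Otherwise it suffices to bound $|\xi_{j_0}|$.

Let $I$ extend on each side of $j_0$ to the $(2k+1)$-st undecided index, or to the end of $[1,n-k]$ if there are fewer. It contains $O(k^2)$ positions, and we choose $R$ to exceed this number. Then $|(M\xi)_j|\lesssim\eta$ at unpinned $j\in I$. Solving a principal subsystem of $M$, we change these $\xi_j$ by $\lesssim\eta$ so that

- $(M\xi)_j=0$ at all unpinned $j\in I$;
- $|\xi_j|\lesssim\eta$ at all pinned or undecided $j\in I$.

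*Claim. Every interval $I'\subseteq I$ with $2k+1$ undecided indices meets a run of $k$ consecutive integers on which $|\xi|\lesssim\eta$.*

The claim gives such a run on each side of $j_0$; at an end of the range, use the zeros outside it. If neither run contains $j_0$, consider the unpinned indices between them. Since $M$ has bandwidth $k$, the equations $(M\xi)_j=0$ at these indices form a principal subsystem with right side $\lesssim\eta$. Thus $|\xi_{j_0}|\lesssim\eta$.

It remains to prove the claim. Put $L=2(2\kappa)^k$. Call an interval $J$ a *valley* if both adjacent entries exceed $L\max_J|\xi|$ in absolute value. Start from any pinned or undecided index of $I'$, and keep adding a neighbor that violates this condition. If the length reaches $k$, the claim holds.

Otherwise, every such index lies in a valley of length less than $k$. Two valleys that overlap or are adjacent must be nested, since otherwise each would have a larger maximum than the other. Retain the maximal valleys among those found. They are disjoint and nonadjacent. If $I'$ has $P$ pinned indices, then

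$$\sum_J|J|\ge P+2k+1.$$

The definition of $M$ gives sequences

$$\xi^0=\xi,\qquad \xi^{t+1}_i=\gamma_{t,i}(\xi^t_{i+1}-\xi^t_i),\qquad \gamma_{t,i}\in[1/\kappa,1],$$

with $(M\xi)_j=(-1)^k\xi^{2k}_{j-k}$. Call $[\alpha,\beta]$, with $\alpha<\beta$, a *dip* of a sequence $h$ if

$$h_\alpha(h_{\alpha+1}-h_\alpha)<0<h_\beta(h_\beta-h_{\beta-1}).$$

Dips arise in two ways.

(a) A valley $J=[a,e]$ gives the dip $[a-1,e+1-t]$ of $\xi^t$ for each $t<|J|$. Indeed, $\xi_i^t$ is a combination of $\xi_i,\dots,\xi_{i+t}$. Its coefficients have absolute sum at most $2^t$, and its two extreme coefficients have absolute value at least $\kappa^{-t}$. The choice of $L$ therefore gives $|\xi^t_{a-1}|>|\xi^t_a|$ and $|\xi^t_{e+1-t}|>|\xi^t_{e-t}|$.

(b) Dips $[\alpha,\beta]$ and $[\alpha',\beta']$ of $\xi^t$ with $\beta\le\alpha'$ give a dip of $\xi^{t+1}$ inside $[\beta-1,\alpha']$. Say $\xi^t_\beta>0$, so that $\xi^{t+1}_{\beta-1}>0$. If $\xi^{t+1}$ were nonnegative on $[\beta,\alpha']$, then $\xi^t_{\alpha'}>0$, and the second dip would force $\xi^{t+1}_{\alpha'}<0$. So $\xi^{t+1}$ changes sign. Two successive nonzero entries of opposite sign bound a dip.

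Start at level $0$ with the dips given by (a). To pass to the next level, apply (b) to each consecutive pair of dips, and add the dips given by (a). At each level the dips overlap only in endpoints. Their numbers $d_t$ satisfy

$$d_0=\#\{J\},\qquad d_{t+1}\ge d_t-1+\#\{J:|J|>t+1\}.$$

Hence $d_{2k}\ge\sum_J|J|-2k\ge P+1$.

Write $I'=[i_0,i_1]$. The dips at level $t$ lie in $[i_0-k+1,\ i_1+k-1-t]$. Their left endpoints at level $2k$ therefore give $P+1$ indices $j\in I'$ with $(M\xi)_j\ne0$. All of these must be pinned, a contradiction. ∎

### Magnitudes

We next define a *magnitude* $\mu_i$, which measures how easy it is to make a decision at position $i$. Magnitudes are used only in the analysis.

For (T), let $\mu_i$ be the maximum of $|g_i(v^*)|$ and the slacks $s_j(v^*)$ at $i$.

For (C), from now on let $x_i$ be the abscissa of position $i$. Let $\beta_i(v)$ be the change of slope of $v$ at $i$. At a constrained position it is a positive multiple of $s_i(v)$. If a vector $z$ vanishes at unconstrained positions, summation by parts gives

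$$\Big(\sum_jz_j\nabla\beta_j\Big)_i=c_i-c_{i-1},\qquad c_i=\frac{z_{i+1}-z_i}{x_{i+1}-x_i},\quad c_0=c_N=0.\tag{1}$$

Let $z\ge0$ be the optimal multipliers, so that $g(v^*)=\sum_jz_j\nabla\beta_j$, and let $c$ be their slopes. Put

$$\zeta_i=\max_{h\ne i}\frac{(z_i-z_h)_+}{|x_i-x_h|}.$$

Set $\mu_i=\max(\zeta_i,s_i(v^*))$ at constrained positions. At the others, $\mu_i=\zeta_i=0$.

**Lemma 4.** *For every $\theta\ge0$ there are multipliers $\pi^*\ge0$ with $\pi_j^*s_j(v^*)=0$ that vanish at all positions of magnitude at most $\theta$ and satisfy $\|g(v^*)-\sum_j\pi_j^*a_j\|_\infty\le2\theta$. In particular, $|g_i(v^*)|\le2\max_{|h-i|\le1}\mu_h$.*

*Proof.* For (T), set the optimal multipliers at those positions to zero.

For (C), let $E_i=\min_h(z_h+\theta|x_i-x_h|)$. Then $0\le E\le z$, the slopes of $E$ lie in $[-\theta,\theta]$, and $E_i=z_i$ whenever $\zeta_i\le\theta$. Use $z-E$ as multipliers for the $\beta_j$, and apply (1). ∎

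For each position $p$, minimize $\sum_i g_i(v)^2+\sum_j s_j(v)^2$, summing over the positions and constraints within distance $R$ of $p$. This is a least squares problem of constant size. Let the *local estimate* $\hat v_p$ be the $p$-th entry of a minimizer. Applying Lemma 3 to the difference between that minimizer and $v^*$ gives

$$|\hat v_p-v_p^*|\lesssim\max_{|i-p|\le R+1}\mu_i .$$

Consequently,

$$\rho_p:=\max\Big(\max_{|i-p|\le b+1}\mu_i,\ \max_{|i-p|\le b}|\hat v_i-v_i^*|\Big)\ \lesssim\max_{|i-p|\le R+b+1}\mu_i.\tag{2}$$

## 4. Windows and tests

Let $Y$ be a set of positions, called *covered*. A position is *frozen* if it is within distance $b$ of an uncovered position. A constraint is *ignored* if it sits within distance $b+1$ of an uncovered position, and is *enforced* otherwise. Enforced constraints involve no frozen positions.

The *window problem* is to minimize $F$ subject to the enforced constraints and to $v_i=\hat v_i$ at frozen positions. It has at most $|Y|$ variables. Let $v^Y$ be its solution, and let $\pi$ be its multipliers, extended by zero to ignored constraints. Note that $v^\varnothing=\hat v$.

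A *$\theta$-cut* is an uncovered position $p$ with $\rho_p\le\theta$, or one of the sentinels $0$ and $N+1$. The algorithm cannot evaluate $\rho$, so it uses tests. Each test has a *range*, which is an interval of positions, a *marker* in that range, and a *value* at each vector $v$.

- **Local tests.** The test at $i$ has marker $i$ and range $\{i\}$. Its value is the maximum of $0$, of $|g_i(v)|$ if $i$ is frozen, and of $|s_j(v)|$ over ignored constraints at $i$.

- **Hull tests**, for (C) only. Fix a balanced binary tree on the original indices. Each node with positions under both children has a test, whose range is the set of positions under the node. Its marker $i$ is the last position under the left child. Its value is the larger of the heights of $(x_i,v_i)$ and $(x_{i+1},v_{i+1})$ above the lower convex hull of the points in its range.

Each position lies in $O(\log n)$ ranges and is the marker of at most two tests. Values are $\kappa^{O(1)}$-Lipschitz in $\|v\|_\infty$. Unless stated otherwise, tests are evaluated at $v^Y$.

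In the next two lemmas, $I=[p,q]\cap[1,N]$.

**Lemma 5.** *Suppose $p\le q$ are $\theta$-cuts, and so is every uncovered position between them. Then $|v_i^Y-v_i^*|\lesssim\theta$ at all positions in $[p-b,q+b]$. Every test with range inside $I$ has value $\lesssim\theta$.*

*Proof.* Let $u=v^Y-v^*$, and let $U$ be the set of unfrozen positions in $I$. Every other position in $[p-b,q+b]$ is within $b$ of an uncovered $\theta$-cut, so $|u_i|\le\theta$ there. Similarly, every ignored constraint in $I$ sits at a position of magnitude at most $\theta$.

Take $\pi^*$ from Lemma 4. A constraint that involves $U$ is either ignored, with $\pi_j=\pi_j^*=0$, or enforced, with all its variables in $U$. Summing over the latter and using complementary slackness,

$$\sum_{i\in U}u_i(Hu)_i\le\sum_j(\pi_j-\pi_j^*)\big(s_j(v^Y)-s_j(v^*)\big)+2\theta\|u_U\|_1\le2\theta\|u_U\|_1 .$$

The eigenvalue bounds on $H$ give $\|u_U\|_2\lesssim\theta$.

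At $v^*$, the local tests in $I$ have value at most $2\theta$. The hull tests have value zero there, because $v^*$ is convex. The Lipschitz bound completes the proof. ∎

For (C), we record two consequences of $p<q$ being $\theta$-cuts:

$$|c_p|\le\theta,\qquad \zeta_i\le\max\Big(\theta,\ \max_{h\in I\setminus\{i\}}\frac{z_i-z_h}{|x_i-x_h|}\Big)\quad(i\in I).\tag{3}$$

The first holds because $|c_p|\le\max(\zeta_p,\zeta_{p+1})$ for $0<p<N$. For the second, the difference quotient between $i$ and an index $h<p$ is an average of those for the pairs $(i,p)$ and $(p,h)$, and $\zeta_p\le\theta$. The case $h>q$ is symmetric.

**Lemma 6.** *Suppose $p<q$ are $\theta$-cuts, and every test with marker in $I$ has value at most $\theta$. Then $\rho_t\lesssim\theta$ for every uncovered $t\in I$.*

*Proof.* Let $J$ be the set of constraints sitting strictly between $p$ and $q$. Their variables lie in $I$.

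*Step 1: repair.* We find $v'$ on $I$, within $\lesssim\theta$ of $v^Y$, that satisfies $J$ and keeps tight every constraint of $J$ that is tight at $v^Y$.

For (T), clip $v^Y$ to the bounds. The local tests show that this moves each entry by at most $\theta$.

For (C), let $v'$ be the lower convex hull of $v^Y$ on $I$. If $s_j(v')>0$, then $j$ is a hull vertex, so $s_j(v^Y)\ge s_j(v')>0$. Thus tight constraints stay tight.

To bound the distance, build this hull by merging along the tree, using only positions in $I$. Consider a merge at a split $i,i+1$. The merged hull lies above the hull of the node's whole range. So it lies at most $\theta$ below the two points at the split. The left hull minus the merged hull is zero up to the bridge joining the two hulls, and is convex and nonnegative afterwards. It is therefore largest at $i$, where it is at most $\theta$. The right side is symmetric. Each level of the tree lowers the function by at most $\theta$, so $\|v'-v^Y_I\|_\infty=O(\theta\log n)$.

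*Step 2: comparison.* Take $\pi^*$ from Lemma 4, and put

$$\phi=\sum_{j\in J}\pi_ja_j,\qquad\phi^*=\sum_{j\in J}\pi_j^*a_j,\qquad u=v'-v_I^*.$$

Any constraint outside $J$ that involves $I$ sits within distance $1$ of an uncovered $\theta$-cut, so both its multipliers vanish. On $I$, the local tests and the optimality of $v^Y$ therefore give $|g(v^Y)-\phi|\le\theta$. Lemma 4 gives $|g(v^*)-\phi^*|\le2\theta$. Also, $|v^Y-v^*|\le\theta$ at the $b$ positions on either side of $I$. Hence

$$\|H_{II}u-(\phi-\phi^*)\|_2\lesssim\theta.$$

Step 1 preserves complementary slackness, so

$$\langle\phi-\phi^*,u\rangle=\sum_{j\in J}(\pi_j-\pi_j^*)\big(s_j(v')-s_j(v^*)\big)\le0 .$$

It follows that $\|u\|_2\lesssim\theta$. Thus $|v^Y-v^*|\lesssim\theta$ and $|g(v^*)-\phi|\lesssim\theta$ on $I$.

*Step 3: magnitudes.* Let $t\in I$ be uncovered. Any term of $\rho_t$ coming from a position outside $(p,q)$ is bounded by $\rho_p$ or $\rho_q$. So consider $i\in(p,q)$ within distance $b+1$ of $t$.

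If $|i-t|\le b$, then $\hat v_i=v_i^Y$, and Step 2 bounds its error. The constraints at $i$ are ignored, so the local test and Step 2 show that their slacks at $v^*$ are $\lesssim\theta$. For (T), we also have $\phi_i=0$, and hence $|g_i(v^*)|\lesssim\theta$.

For (C), let $z^Y\ge0$ be the multipliers $\pi$ rescaled to the $\beta_j$, and let $c^Y$ be their slopes. Then $c_p^Y=0$. Summing (1) from $p$ and using (3), we find that $z-z^Y$ has slopes $\lesssim\theta$ in absolute value on $I$. Since $z_i^Y=0\le z_h^Y$, this gives $z_i-z_h\lesssim\theta|x_i-x_h|$ for all $h\in I$. By (3), $\zeta_i\lesssim\theta$. ∎

**Lemma 7.** *Suppose every uncovered position is a $\theta$-cut, and $v^Y$ is known to within $\theta$. In $O(|Y|)$ operations we can find correct decisions at a set of positions that includes every $i$ with $\mu_i>\kappa^{C_0}\theta$, for a constant $C_0$.*

*Proof.* All such positions are covered. By Lemma 5, we know each entry of $v^*$, $g(v^*)$ and $s(v^*)$ to within $\lesssim\theta$. A slack whose estimate exceeds the error bound is positive. In (T), a gradient entry whose estimate exceeds the error bound in absolute value identifies a tight bound by its sign.

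It remains to detect large $\zeta_i$ in (C). Take a maximal covered interval, flanked by $\theta$-cuts $p$ and $q$. By (1) and (3), prefix sums of the estimated gradient give $c_p,\dots,c_{q-1}$ to within a known $\varepsilon\lesssim\theta$. Integrating these slopes gives a vector $\tilde z$ on $I=[p,q]\cap[1,N]$.

If $\tilde z_i-\tilde z_h>\varepsilon|x_i-x_h|$ for some $h\in I$, then $z_i>z_h\ge0$, so constraint $i$ is tight. By (3), this happens whenever $\zeta_i>\max(\theta,2\varepsilon)$. Two sweeps with running minima find all such $i$. ∎

Fix $K=\kappa^{O(1)}\ge2$ larger than the factors in (2), in Lemmas 5–7, and in the Lipschitz bound for tests. Let $\delta$ be the largest test value for $Y=\varnothing$. Applying Lemmas 5 and 6 between the sentinels gives

$$\delta\le K^2\max_i\mu_i,\qquad\max_p\rho_p\le K\delta,\qquad\|v^Y-v^*\|_\infty\le K^2\delta\ \text{ for every }Y.\tag{4}$$

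In particular, if $\delta=0$ then $\hat v=v^*$. The next lemma is proved in §6.

**Lemma 8.** *For $0<\eta\le\delta$, the unfrozen entries of $v^Y$ can be computed to within $\eta$ in $O(|Y|\log^3n\,\log(\kappa\delta/\eta))$ operations.*

## 5. The algorithm

We maintain the reduced program in a linked list, together with $\hat v$. The test values for $Y=\varnothing$ are stored in a balanced search tree.

For hull tests we use the structure of Overmars and van Leeuwen [17]. On a balanced tree of points sorted by abscissa, it maintains at every node the bridge between the lower hulls of the two children, in $O(\log^2n)$ operations per insertion or deletion. A hull test's value is read off from its bridge.

Thus a decision costs $O(\log^2n)$ operations in total. To run the tests for a cover $Y$, we temporarily apply $O(|Y|)$ updates, list the tests above a threshold, and undo the updates.

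### Finding the windows

Let $T=\lceil\log_2n\rceil+3$. Given $0<\eta\le\delta$, put $\theta_t=(3K^2)^t\eta$.

> **Search($\eta$).** Start with $Y=\varnothing$. For $t=0,\dots,T-1$:
>
> 1. Compute $v^Y$ to within $\eta$. A test *fails* if its value at this approximation exceeds $2K\theta_t$.
> 2. Simultaneously for all failing tests, cover the first $2^t$ uncovered positions at or after the marker, and the last $2^t$ at or before it. If a side has fewer, cover them all.

**Lemma 9.** *Let $s=\#\{p:\rho_p>\eta\}$. At the end of the search, every uncovered position is a $\theta_T$-cut, and $|Y|=O(s\log^2n)$.*

*Proof.* At the exact $v^Y$, a failing test has value greater than $K\theta_t$, and a passing test has value at most $3K\theta_t$.

A *run* is a nonempty set of positions that are consecutive in the list of uncovered positions. We prove the following invariant.

*Before round $t$, the uncovered positions with $\rho>\theta_t$ lie in at most $2s/2^t$ runs, all of whose members have $\rho>\eta$.*

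For $t=0$, use singletons. For the inductive step, take a maximal run of positions with $\rho>\theta_t$. It is flanked by $\theta_t$-cuts $p$ and $q$. There are three cases.

- No failing test has its marker in $[p,q]$. Lemma 6 then gives $\rho\le3K^2\theta_t=\theta_{t+1}$ on the run.
- Some failing test has its marker there, and the run has fewer than $2^t$ members. The whole run is then covered.
- The run has at least $2^t$ members. There are at most $s/2^t$ such runs, and what remains uncovered of each is empty or is again a run.

This proves the invariant. Since $2s/2^T<1$, the first assertion follows.

Next we bound the growth of $Y$ in round $t$. For each run in the invariant, define its *zone* as the set of positions strictly between the uncovered positions or sentinels that flank it.

Suppose the range of a test meets no zone. Extend the range, if necessary, to the nearest uncovered position or sentinel at each end. The resulting interval satisfies the hypothesis of Lemma 5 with $\theta_t$, so the test passes. Hence the range of every failing test meets a zone.

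Markers inside a zone can cover only its run and $2^t$ further positions on each side. If a test's range meets the zone but its marker lies outside, the range contains an endpoint of the zone. There are $O(\log n)$ such tests per zone. So round $t$ covers at most

$$s+\frac{2s}{2^t}\cdot O(2^t\log n)=O(s\log n)$$

positions. Summing over the rounds proves the lemma. ∎

Every failing marker is covered by the end of its round, so a round has at most $2|Y|$ failing tests, where $Y$ is the final cover. Step 2 is implemented by sweeping the sorted markers once in each direction, without rescanning positions. By Lemma 8, the search costs

$$O\big((|Y|+1)\log^4n\,\log(\kappa\delta/\eta)\big).\tag{5}$$

### Paying for the search

Let $\nu(\tau)=\#\{i:\mu_i>\tau\}$ and $Q=K^2(3K^2)^T$.

An *attempt at level $\tau$* runs Search($K\tau/Q$), solves the final window problem to the same accuracy, and applies Lemma 7 with $\theta_T=\tau/K$. Suppose it finds decisions at $d$ positions. Lemmas 7 and 9 and inequality (2) give, for a constant $C_1$,

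$$d\ge\nu(\tau),\qquad|Y|\le C_1\log^2n\cdot\nu(\tau/Q).\tag{6}$$

The cost and the progress involve different thresholds. The standard region-growing stopping rule closes this gap.

> **Main algorithm.** While $N>0$ and $\delta>0$, perform the following phase.
>
> 1. Make attempts at levels $\tau_r=\delta/(2K^2Q^r)$ for $r=0,1,\dots$, without executing their decisions. Stop at the first attempt with $|Y|\le2C_1\log^2n\cdot d$.
> 2. Execute the decisions of that attempt and update the data structures.
>
> Finally, back-substitute from $\hat v$.

**Proof of Theorems 1 and 2.** All decisions are correct. At termination, either no positions remain or $\hat v=v^*$ by (4). So the output is exact.

Consider one phase. By (4), $\nu(\tau_0)\ge1$. If attempt $r$ is not the last, then (6) gives $\nu(\tau_{r+1})>2\nu(\tau_r)$. So the phase has $O(\log n)$ attempts, and the last finds $d\ge1$ decisions.

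By (6) and this geometric growth, the covers of all attempts in the phase have total size $O(d\log^2n)$. Every accuracy $\eta$ used satisfies

$$\log(\kappa\delta/\eta)=O(\log n\log Q)=O(\log^2n\log\kappa).$$

By (5), the phase costs $O(d\log^8n\log\kappa)$. It removes at least $d$ constraints, and there are at most $2n$ initially. Initialization and back substitution cost $O(n\log^2n)$. The total is $O(n\log^8n\log\kappa)$. ∎

## 6. Solving the window problem

It remains to prove Lemma 8. We need a deterministic solver whose cost does not depend on how thin the feasible region is. The method below follows the robust interior point approach of [3, 7], with the auxiliary-path start of [16]. Notation in the proposition and its proof is local.

**Proposition 10.** *Let $F$ be a convex quadratic whose Hessian $H$ has constant bandwidth. Let $P=\{v:s(v)=Av-b\ge0\}$ be bounded, with $m\ge2$ constraints. Suppose each constraint involves $O(1)$ consecutive variables, and each variable occurs in $O(1)$ constraints. Suppose we are given $v^1$, $B\ge1$ and $\Gamma>0$ such that $s(v^1)>0$ and*

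$$s(v)\le B\,s(v^1),\qquad|\langle\nabla F(v^1),v-v^1\rangle|\le\Gamma\qquad\text{for all }v\in P.$$

*Then, for $0<\varepsilon<1$, a point $v\in P$ with $F(v)\le\min_PF+\varepsilon\Gamma$ can be found in $O(m\log^3m\,\log(mB/\varepsilon))$ operations.*

*Proof.* Products, quotients and powers of vectors are entrywise. Let $p=O(\log m)$ be an even integer with $p\ge\log_2m+8$. Let $\alpha=c_0/p$ for a small constant $c_0$.

**Following the path.** We maintain $v$, multipliers $\pi$, and a parameter $t>0$ such that

$$s,\pi>0,\qquad\nabla F(v)=A^\top\pi,\qquad\|e\|_p\le\tfrac14,\quad\text{where }e=s\pi/t-1 .$$

We also maintain approximations $\bar s,\bar\pi,\bar t$ with relative error at most $\alpha$. Put $\bar e=\bar s\bar\pi/\bar t-1$ and $y=\bar e^{\,p-1}$.

Let $d=-\sigma y$. If $\|\bar e\|_\infty<1/11$, take $\sigma=0$. Otherwise choose $\sigma>0$ with $\alpha/2\le\|d\|_2\le\alpha$; given $\|y\|_2^2$, this takes $O(\log m)$ doublings or halvings. A *step* adds the solution of

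$$\Delta s=A\Delta v,\qquad H\Delta v=A^\top\Delta\pi,\qquad\bar\pi\Delta s+\bar s\Delta\pi=\bar t\,d,\tag{7}$$

and multiplies $t$ by $1\pm\alpha/(100\lceil\sqrt m\rceil)$, with a sign of our choice.

We have $\langle\Delta s,\Delta\pi\rangle=\Delta v^\top H\Delta v\ge0$ and $1+\bar e\in[1/2,2]$. Square the last equation of (7), divide by $\bar s\bar\pi$, and sum. This gives

$$\|\Delta s/\bar s\|_2^2+\|\Delta\pi/\bar\pi\|_2^2\le4\alpha^2.\tag{8}$$

So positivity is preserved. The new error is $e'=e+h$, where $\|h-d\|_2\le O(\alpha^2)+\alpha/50\le\alpha/8$.

If $\|e\|_p<1/5$, then $\|e'\|_p\le0.21$. Otherwise $\|e\|_\infty\ge1/10$, so $\|\bar e\|_\infty\ge1/11$ and $\|y\|_2\ge11^{1-p}$. Put $y'=(e')^{p-1}$, and note that $\|e'-\bar e\|_\infty=O(\alpha)$. Where $|\bar e_j|\ge1/32$, we have $|y_j'-y_j|\le|y_j|/10$ for small $c_0$. Elsewhere $|y_j|$ and $|y'_j|$ are at most $30^{1-p}$. By the choice of $p$, it follows that $\|y'-y\|_2\le\|y\|_2/5$. Therefore

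$$\langle y',h\rangle=\langle y,d\rangle+\langle y,h-d\rangle+\langle y'-y,h\rangle\le\big(-1+\tfrac14+\tfrac14\big)\|y\|_2\|d\|_2<0 .$$

By convexity, $\|e'\|_p^p\le\|e\|_p^p+p\langle y',h\rangle$. Thus in all cases $\|e'\|_p\le\max(\|e\|_p,0.21)$.

**Starting and stopping.** Start with $v=v^1$, $t=\Gamma$ and $\pi=\Gamma/s(v^1)$. The invariant holds with $e=0$ for the modified objective $F+\langle c,\cdot\rangle$, where $c=A^\top\pi-\nabla F(v^1)$. By hypothesis, $\langle c,\cdot\rangle$ varies by at most $V=2\Gamma(mB+1)$ on $P$.

Follow the path for this objective until $t\ge25V$. Then, with $S=\mathrm{diag}(s)$, add to $\pi$ the vector

$$\Delta\pi=-S^{-2}A(A^\top S^{-2}A)^{-1}c .$$

This takes one banded solve and restores $\nabla F(v)=A^\top\pi$. Moreover,

$$\|S\Delta\pi\|_2=\max\{\langle c,u\rangle:\|S^{-1}Au\|_2\le1\}\le V,$$

because each such $u$ has $v+u\in P$. So now $\|e\|_p\le0.21+0.04=1/4$.

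Follow the path for $F$ until $t\le\varepsilon\Gamma/(2m)$. The duality gap is then $\langle s,\pi\rangle\le\varepsilon\Gamma$. With $L=\log(mB/\varepsilon)$, the total number of steps is $O(\sqrt m\,L/\alpha)$.

**Implementing the steps.** System (7) reduces to the positive definite banded system

$$\big(H+A^\top\mathrm{diag}(\bar\pi/\bar s)A\big)\Delta v=-\sigma\bar t\,A^\top(y/\bar s).$$

Group the variables into consecutive blocks of constant size. The system is the stationarity condition of a sum of quadratic forms, each depending on $\sigma$ and on two adjacent blocks. Make these forms the leaves of a balanced binary tree, and assign each constraint and each variable to one leaf containing it.

The *interface* of a node consists of $\sigma$ and the values of $\Delta v$ on its first and last blocks. It determines $\Delta v$ on the node's interior blocks linearly. Hence it also determines the node's *effect*, the vector of all $\Delta s_j/\bar s_j$ and $\Delta\pi_j/\bar\pi_j$ below the node. Each node stores:

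- its quadratic form after elimination of the interior blocks;
- the linear maps from its interface to those of its children;
- the Gram matrix of its effect map;
- $\sum y_j^2$ and $\max|\bar e_j|$ over its constraints.

These data have constant size and are computed from the children in $O(1)$ operations.

A step solves for the root's interface and adds it to a pending *tag* at the root. *Pushing* a tag adds its images to the children's tags and clears it. The current iterate is the one stored at the leaves plus the contributions of all tags. The stored values serve as $\bar s$ and $\bar\pi$.

Let $\gamma=\alpha/(\text{tree height}+1)$. Whenever an internal tag has effect of $\ell_2$-norm greater than $\gamma$, push it. Whenever a leaf tag does, *refresh* the leaf: push all tags on its root path from the top down, apply its tag to the stored values, and recompute the path. A refresh costs $O(\log m)$. A node's maps thus change only while its tag is zero. When no tag exceeds $\gamma$, the relative errors of $\bar s$ and $\bar\pi$ are at most $\alpha$.

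For the cost, let $\Phi_0$ be the sum of the $\ell_1$-norms of the effects of all tags. Let $\Phi_1$ be the same sum weighted by node height. By (8), the steps add $O(mL)$ to $\Phi_0$ and $O(mL\log m)$ to $\Phi_1$ in total. Pushes and refreshes increase neither. Each refresh lowers $\Phi_0$ by at least $\gamma$, and each push triggered by the threshold lowers $\Phi_1$ by at least $\gamma$. Since $1/\gamma=O(\log^2m)$, the total cost is $O(mL\log^3m)$.

Finally, we flush all tags and rebuild the tree when $t/\bar t$ drifts from $1$ by $\alpha/2$, when the objective changes, and at the end. These rebuilds cost $O(mL/\alpha)$. ∎

**Proof of Lemma 8.** Let $r=4K^2\delta$. Add the constraints $|v_i-\hat v_i|\le r$ at unfrozen positions. By (4), $\|v^Y-\hat v\|_\infty\le r/2$, so the optimum is unchanged.

The local tests give $\|g(\hat v)\|_\infty\le\delta$. Hence Proposition 10 applies with $\Gamma=\kappa^{O(1)}\delta^2$ for any starting point in this box. By strong convexity, $\varepsilon=\kappa^{-O(1)}(\eta/\delta)^2$ suffices. It remains to find a starting point with $B=n^{O(1)}$.

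For (T), the feasible set is a box with nonempty interior. Its center has $B=2$.

For (C), treat each maximal interval $I$ of unfrozen positions separately. Its endpoints carry no enforced constraint. Let $v^0$ be the lower convex hull of $\hat v$ on $I$. Since $\hat v$ is within $K\delta$ of the convex vector $v^*$, we have $\|v^0-\hat v_I\|_\infty\le2K\delta\le r/2$.

Put $o_i=r/\beta_i(v^0)\in(0,\infty]$ if $i$ carries an enforced constraint, and $o_i=0$ otherwise. For each enforced $j$, let

$$\ell_j=\min_{i\in I}\big(|x_i-x_j|+o_i\big)\in(0,\infty),$$

and let $i(j)$ attain the minimum. Define

$$v^1(x)=v^0(x)+\sum_j\frac{r}{4n\ell_j}\Big[(x-x_j)_+-(x-x_{i(j)})_+\Big].$$

Sweeps and prefix sums compute this in $O(|I|)$ operations. Each summand has absolute value at most $r/(4n)$. So the box constraints have slack at least $r/4$ at $v^1$, and at most $2r$ at any feasible point.

The $j$-th summand transfers a slope change of $r/(4n\ell_j)$ from $i(j)$ to $j$. If $i(j)=i$ is enforced, then $\ell_j\ge r/\beta_i(v^0)$. So $i$ loses at most $\beta_i(v^0)/4$ in total. Consequently,

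$$\beta_j(v^1)\ge\frac r{4n\ell_j}\qquad\text{for every enforced }j .$$

Now let $v$ be feasible, and interpolate it linearly. The interval $[x_j-\ell_j,x_j+\ell_j]$ lies within the span of $I$, and every position in its interior is enforced. So $v$ is convex there. Since $|v-v^0|\le2r$,

$$
\begin{aligned}
\ell_j\beta_j(v)&\le v(x_j-\ell_j)+v(x_j+\ell_j)-2v(x_j)\\
&\le8r+\sum_i\beta_i(v^0)\big(\ell_j-|x_i-x_j|\big)_+\ \le\ (n+8)r .
\end{aligned}
$$

The last step uses $\ell_j-|x_i-x_j|\le o_i$. Thus $B=4n(n+8)$ works, whatever the spacing of the points. ∎
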